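\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,palatino,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Schatten class products of Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
For every $1<p<\infty$ we characterize the bounded symbols for which a product of two Hankel operators, or a commutator of two Toeplitz operators, on the Hardy space belongs to the Schatten class $S^p$. The criterion involves only integrals of one explicit non-negative function. It is a special case of a theorem on iterated commutators with different complex-valued symbols, acting between $L^2$ spaces of arbitrary measures. For the Cauchy kernel we reach all $p>0$, which describes the Schatten class embeddings of an arbitrary model space.
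\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be the orthogonal projection of $L^2(\T)$ onto the Hardy space $H^2$, and let $P_-=I-P$. A function $f\in L^\infty(\T)$ defines a Toeplitz operator $T_f\phi=P(f\phi)$ and a Hankel operator $H_f\phi=P_-(f\phi)$ on $H^2$. They satisfy
\[
T_{fg}-T_fT_g=H_{\bar f}^*H_g,\qquad [T_f,T_g]=H_{\bar g}^*H_f-H_{\bar f}^*H_g .
\]
For which pairs $f,g$ do these operators belong to the Schatten class $S^p$? The answer must be a joint condition, since a product can be small when neither factor is compact.

Compactness of $H_{\bar f}^*H_g$ was characterized by Axler, Chang and Sarason \cite{ACS} and Volberg \cite{V}, and that of $[T_f,T_g]$ by Gorkin and Zheng \cite{GZ}. The Schatten class question goes back at least to Volberg and Ivanov \cite{VI}. The case $p=2$ is a computation with the kernel, and for a single product with $g=\bar f$ one can use Peller's theorem \cite{P}. For general pairs and $p\ne2$, we know of no earlier characterization by the size of the oscillations of the symbols.

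As we shall see, the question is one about second order commutators $[b_2,[b_1,P]]$ with two different complex-valued symbols. For first order commutators the Schatten theory is well developed, see \cite{JW,RS} and, for general non-degenerate kernels, \cite{WZ,Hyt24}. For two different symbols, \cite{HLO} gives necessary oscillation conditions and sufficient ones for boundedness, with a gap between them. Recently J.~Li and K.~Li \cite{LL} proved the BMO lower bound for higher order commutators with one complex-valued symbol. Building on \cite{Hyt21}, they replace the singular kernel by a constant on a pair of distant cubes, test what remains using the finite-dimensional space spanned by the powers of the symbol, and absorb the error. This idea is our starting point.

To state the results we need some notation. Let $\mu,\nu$ be Radon measures on $\R^n$. A \emph{kernel} is a Borel function $F$ on $\R^n\times\R^n$ which is zero on the diagonal and locally in $L^2(\mu\times\nu)$ away from it. We put
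\[
I_F\phi(x)=\int F(x,y)\phi(y)\ud\nu(y)
\]
when the integral converges. A bounded operator $L:L^2(\nu)\to L^2(\mu)$ \emph{has kernel} $F$ if $\langle L\phi,\psi\rangle=\langle I_F\phi,\psi\rangle$ whenever $\phi$ and $\psi$ have disjoint compact supports.

A \emph{block} is a product $R=E\times E'$ of Borel sets such that, for some cube $Q$, one of the two sets lies in $Q$ and the other does not meet $3Q$. Write
\[
\|F\|_R=\Big(\iint_R|F(x,y)|^2\ud\mu(x)\ud\nu(y)\Big)^{1/2},
\]
and define
\[
\B_p(F)=
\begin{cases}
\displaystyle\sup_{\mathcal R}\Big(\sum_{R\in\mathcal R}\|F\|_R^p\Big)^{1/p},&2\le p<\infty,\\[3mm]
\displaystyle\inf_{\mathcal R}\Big(\sum_{R\in\mathcal R}\|F\|_R^p\Big)^{1/p},&0<p<2.
\end{cases}
\]
Here $\mathcal R$ runs over the countable families of pairwise disjoint blocks. In the infimum we also require that $F=0$ almost everywhere outside their union. Thus $\B_p(F)$ depends only on $|F|$, and it increases with $|F|$.

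The method has two parts. On a single block we freeze one variable of the singular kernel. What remains has bounded rank, and absorbing the error as in \cite{LL} shows that the operator norm on the block is comparable to $\|F\|_R$. The blocks must then be added up, and for two unrelated symbols no John--Nirenberg inequality is available to help. We do this by cutting $\R^n$ repeatedly along random spheres.

Our first result answers the opening question for $1<p<\infty$.

\begin{thm}\label{thm:hankel}
Let $1<p<\infty$ and $f_i,g_i\in L^\infty(\T)$, $1\le i\le l$. Put $u_i=Pf_i$, $v_i=P_-g_i$ and
\[
F(z,\zeta)=\frac1{z-\zeta}\sum_{i=1}^l\big(u_i(z)-u_i(\zeta)\big)\big(v_i(z)-v_i(\zeta)\big).
\]
Let $\mu=\nu$ be normalized arc length on $\T\subset\R^2$. Then
\[
\Big\|\sum_{i=1}^lH_{\bar f_i}^*H_{g_i}\Big\|_{S^p}\sim\B_p(F),
\]
with constants depending only on $p$ and $l$.
\end{thm}

The case $l=1$ covers $T_{fg}-T_fT_g$, and $l=2$ covers $[T_f,T_g]$. The equivalence fails at $p=1$ (Remark \ref{rem:sharp}), and we do not characterize the trace class products.

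Theorem \ref{thm:hankel} follows from a more general statement. Call $K$ \emph{elliptic} if, for some $s\in\R$, we have $|K(x,y)|\sim|x-y|^{-s}$ for $x\ne y$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le|x-y|^{-s}\,\omega\Big(\frac{|x-x'|}{|x-y|}\Big)
\]
for $|x-x'|\le|x-y|/2$, where $\omega$ is increasing and $\omega(0+)=0$. Call it \emph{smooth} if also $|\partial_x^\alpha K|+|\partial_y^\alpha K|\le C_\alpha|x-y|^{-s-|\alpha|}$ for all $\alpha$. We consider the kernels given off the diagonal by
\begin{equation}\label{eq:F}
F=BK,\qquad B(x,y)=\sum_{i=1}^d\alpha_i(x)\beta_i(y),\qquad \alpha_i\in L^2_{\rm loc}(\mu),\quad\beta_i\in L^2_{\rm loc}(\nu).
\end{equation}
For Lebesgue measure these correspond to the generalized commutators of \cite{Hyt23}.

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and let $F$ be as in \eqref{eq:F}, with $K$ elliptic. If $p<2$, assume that $K$ is smooth.
\begin{enumerate}
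\item[(i)] If $\B_p(F)<\infty$, then for every $\phi\in L^2(\nu)$ the integral $I_F\phi$ converges absolutely $\mu$-almost everywhere, and $\|I_F\|_{S^p}\lesssim\B_p(F)$.
\item[(ii)] If $L\in S^p$ has kernel $F$, then $\B_p(F)\lesssim\|L\|_{S^p}$.
\end{enumerate}
The constants depend only on $n$, $p$, $d$ and $K$.
\end{thm}

The choice $B=\prod_{i=1}^k(b_i(x)-b_i(y))$ characterizes when $[b_k,\dots,[b_1,T]\dots]$ is in $S^p$. Here $T$ can be the Hilbert transform, the Beurling transform or a single Riesz transform, and the $b_i$ are any complex-valued functions whose partial products are locally square integrable. For the Riesz transform one takes $K=|x-y|^{-n-1}$ and moves the factor $x_j-y_j$ into $B$.

The choice $B=1$ gives the two-weight Hilbert and Cauchy transforms. Their boundedness is characterized in \cite{LSSU,La,LSSUW} by testing conditions, which involve cancellation. They govern the embeddings of the model space $K_\theta=H^2\ominus\theta H^2$ of an inner function $\theta$. Schatten class embeddings were described by Luecking \cite{Lu} for $H^2$ itself. Baranov \cite{Ba} studied them for $K_\theta$ and obtained a criterion when $\theta$ is one-component. Our last result covers every $\theta$ and every $p>0$. Recall that the Clark measure $\sigma$ of $\theta$ is the measure on $\T$ whose Poisson integral is $\operatorname{Re}\frac{1+\theta}{1-\theta}$.

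\begin{thm}\label{thm:cauchy}
Let $0<p<\infty$.
\begin{enumerate}
\item[(a)] Let $\mu,\nu$ be Radon measures on $\C$ without common atoms, with $\nu$ supported on a line or a circle. Then {\rm(i)} and {\rm(ii)} hold for $F(x,y)=1/(x-y)$.
\item[(b)] Let $\theta$ be a non-constant inner function and $\mu$ a finite measure on the open unit disc. Then, with $\nu=\sigma$,
\[
\|K_\theta\hookrightarrow L^2(\mu)\|_{S^p}\sim\B_p\Big(\frac{1-\theta(z)}{z-\zeta}\Big).
\]
\end{enumerate}
The constants depend only on $p$.
\end{thm}

\noindent\textbf{Notations and conventions.}
Cubes are half-open with sides parallel to the axes, and $\ell(Q)$ is the side length. The singular values of $L$ are $s_j(L)$, and $\|L\|_{S^p}^p=\sum_js_j(L)^p$, which is infinite if $L\notin S^p$. For $F\in L^2(\mu\times\nu)$ we write $\|F\|_{S^p}=\|I_F\|_{S^p}$, so that $\|F\|_{S^2}=\|F\|_2$, and $\|F\|_{\rm op}$ is the operator norm of $I_F$. The symbols $\lesssim$ and $\sim$ hide constants that are independent of the measures and the symbols. We use the standard properties of Schatten classes from \cite{P,S}: duality, complex interpolation, lower semicontinuity under weak convergence, Ky Fan's inequality, and subadditivity of $\|\cdot\|_{S^p}^p$ for $p\le1$.

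\section{Preliminaries}\label{sec:prelim}
We first estimate a kernel of the form \eqref{eq:F} on one block. The other results of this section hold for arbitrary square integrable kernels.

\subsection{Freezing the kernel}
Part (a) below is our version of the argument of \cite{LL}. We freeze only one variable, because the other side of a block may be much larger. We also measure the error in $L^2(\mu\times\nu)$, which lets the rank of $B$ take over the role of the extremal polynomial in \cite{LL}. Part (b) repeats the freezing on finer and finer cubes, in the manner of \cite{BS}. Low rank approximation on such blocks is also the basis of hierarchical matrices \cite{Ha}.

\begin{lem}\label{lem:block}
Let $F$ be as in \eqref{eq:F}, with $K$ elliptic, and let $R$ be a block with $\|F\|_R<\infty$.
\begin{enumerate}
\item[(a)] We have $\|F\|_R\lesssim\|F1_R\|_{\rm op}$.
\item[(b)] If $K$ is smooth and $0<p\le1$, then $\|F1_R\|_{S^p}\lesssim\|F\|_R$.
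\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, let $R=E\times E'$ with $E\subset Q$ and $E'\cap3Q=\emptyset$. For $x,x'\in Q$ and $y\in E'$ we have $|x'-y|\sim|x-y|\ge\ell(Q)$.

(a) Divide $Q$ into $A^n$ equal cubes, where $A$ is a large integer. For one of them, say $Q'$ with center $c$, the set $R'=(E\cap Q')\times E'$ satisfies $\|F\|_{R'}\ge A^{-n/2}\|F\|_R$. Put
\[
F^c(x,y)=B(x,y)K(c,y)1_{R'}(x,y).
\]
On $R'$ we have $|F-F^c|\le\eps_A|F|$, where $\eps_A=C\omega(\sqrt n/A)$. The operator $I_{F^c}$ has rank at most $d$, so $\|F^c\|_{\rm op}\ge d^{-1/2}\|F^c\|_2$. Therefore
\[
\|F1_R\|_{\rm op}\ge\|F1_{R'}\|_{\rm op}\ge\|F^c\|_{\rm op}-\|F1_{R'}-F^c\|_2\ge\Big(\frac{1-\eps_A}{\sqrt d}-\eps_A\Big)\|F\|_{R'}.
\]
It remains to fix $A$ with $\eps_A\le1/(4\sqrt d)$.

(b) Fix an integer $J>n/p$. For $j\ge0$, divide $Q$ into $2^{jn}$ equal cubes. On each of them replace $K(\cdot,y)$ by its Taylor polynomial of degree $J-1$ at the center. This turns $F1_R$ into a kernel $F^{j}$ of rank $\lesssim2^{jn}$, with $|F1_R-F^{j}|\lesssim2^{-jJ}|F|1_R$. By H\"older's inequality for the singular values,
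\[
\|F^{0}\|_{S^p}\lesssim\|F\|_R,\qquad\|F^{j+1}-F^{j}\|_{S^p}\lesssim2^{jn(1/p-1/2)}2^{-jJ}\|F\|_R.
\]
Summing the $p$-th powers proves the claim.
\end{proof}

\subsection{A greedy decomposition}\label{sec:greedy}
The \emph{cross} of a dyadic cube $Q$ is
\[
X_Q=\big(Q\times(3Q)^c\big)\cup\big((3Q)^c\times Q\big).
\]
The crosses cover the complement of the diagonal. Suppose that a measure $m$ on $\R^n\times\R^n$ satisfies $m(X_Q)\le\delta$ for all dyadic $Q$. Then, for $a\in\R^n$, $r>0$ and $\lambda\ge1$,
\begin{equation}\label{eq:pack}
m\big\{(x,y):|x-y|\ge r,\ \min(|x-a|,|y-a|)\le\lambda r\big\}\lesssim\lambda^n\delta.
\end{equation}
Indeed, the closed ball of center $a$ and radius $\lambda r$ is covered by $\lesssim\lambda^n$ dyadic cubes with $r/2<2\sqrt n\,\ell(Q)\le r$, and their crosses cover the set in question.

Now fix a kernel $F\in L^2(\mu\times\nu)$ and let $\ud m=|F|^2\ud\mu\ud\nu$. We construct increasing finite families $\mathcal Q_k$, $k\in\mathbb Z$, of dyadic cubes. Let $\mathcal Q_k=\emptyset$ when $4^{-k}\ge\|F\|_2^2$. To pass from $\mathcal Q_{k-1}$ to $\mathcal Q_k$, look for a cube whose cross has $m$-measure greater than $4^{-k}$ outside all the crosses already chosen. Add it, and repeat until there is no such cube. This stops because $m$ is finite.

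Let $n_k$ be the number of cubes added at stage $k$, and put
\[
U_k=\bigcup_{Q\in\mathcal Q_k}X_Q,\qquad D_k=U_k\setminus U_{k-1},\qquad\Gamma_p=\Big(\sum_kn_k2^{-kp}\Big)^{1/p}.
\]
By construction $m(X_Q\setminus U_k)\le4^{-k}$ for every dyadic $Q$. Hence $m$ is carried by $\bigcup_kD_k$, and
\begin{equation}\label{eq:Dk}
m(X_Q\cap D_k)\le4^{1-k},\qquad n_k4^{-k}\le m(D_k)\le n_k4^{1-k}.
\end{equation}
In particular $\Gamma_2\sim\|F\|_2$, and $\Gamma_p<\infty$ for $p\ge2$.

\begin{lem}\label{lem:greedy}
We have $\B_p(F)\lesssim\Gamma_p$ for $0<p<2$, and $\Gamma_p\lesssim\B_p(F)$ for $2\le p<\infty$.
\end{lem}

\begin{proof}
We first show that $D_k$ is the disjoint union of a family $\mathcal R_k$ of at most $2\#\mathcal Q_k$ blocks, each contained in a cross.

For $x\ne y$, let $\rho(x,y)$ be the largest side length of a dyadic cube $Q$ with $x\in Q$ and $y\notin3Q$. This function is symmetric, since adjacency of dyadic cubes of equal size is symmetric. If $x\in Q$, then $y\notin3Q$ is equivalent to $\rho(x,y)\ge\ell(Q)$. In that case $\rho(x,y)$ depends only on $Q$ and $y$, and we denote it by $\rho(Q,y)$.

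Let $r_k(x)$ be the smallest side length of a cube of $\mathcal Q_k$ containing $x$, with $r_k(x)=\infty$ if there is none. Then
\[
D_k=\big\{(x,y):\min(r_k(x),r_k(y))\le\rho(x,y)<\min(r_{k-1}(x),r_{k-1}(y))\big\}.
\]
For $Q\in\mathcal Q_k$ let $E_Q=\{x\in Q:r_k(x)=\ell(Q)\}$. These sets partition $\{r_k<\infty\}$. A cube of $\mathcal Q_{k-1}$ that meets $E_Q$ contains $Q$, so $r_{k-1}$ takes a constant value $r_Q$ on $E_Q$. The part of $D_k$ where $r_k(x)\le r_k(y)$ is therefore the disjoint union of the blocks
\[
E_Q\times\big\{y\notin3Q:r_k(y)\ge\ell(Q),\ \rho(Q,y)<\min(r_Q,r_{k-1}(y))\big\}\subset X_Q.
\]
The part where $r_k(y)<r_k(x)$ is split in the same way, with the variables exchanged. This gives $\mathcal R_k$.

Since $\#\mathcal Q_k=\sum_{i\le k}n_i$, we have
\begin{equation}\label{eq:count}
\sum_k2^{-kp}\,\#\mathcal R_k\lesssim\Gamma_p^p.
\end{equation}
By \eqref{eq:Dk}, $\|F\|_R\le2^{1-k}$ for $R\in\mathcal R_k$, so the first claim follows. For $p\ge2$, we use \eqref{eq:Dk}, H\"older's inequality and \eqref{eq:count} to get
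\[
\Gamma_p^p\le\sum_k\sum_{R\in\mathcal R_k}2^{-k(p-2)}\|F\|_R^2\lesssim\B_p(F)^2\,\Gamma_p^{p-2}.
\]
As $\Gamma_p$ is finite, this proves the second claim.
\end{proof}

\subsection{Kernels that are small on every cross}
The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:key}
Let $2\le q<\infty$, and let $G\in L^2(\mu\times\nu)$ be a kernel with $\|G1_{X_Q}\|_2\le1$ for all dyadic $Q$. Then
\[
\|G\|_{S^q}^q\le C_{n,q}\|G\|_2^2.
\]
\end{prop}

Its proof iterates the following lemma, an operator analogue of the sphere separator theorem of \cite{MTTV}. The choice of the ball and of its random radius follows \cite{HP}. Let $\kappa=\kappa(n)$ be such that a closed ball of radius $4$ is covered by $\kappa$ closed balls of radius $1$. Put
\[
\tau=1-\frac1{2\kappa},\qquad\gamma=1-\frac1{2n}.
\]

\begin{lem}\label{lem:cut}
Let $G$ and $q$ be as in Proposition \ref{prop:key}, and suppose that $M=\|G\|_2^2>2\kappa$. Then there is a ball $O$ such that
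\[
\|G1_{O\times O}\|_2^2\le\tau M,\qquad\|G1_{O^c\times O^c}\|_2^2\le\tau M,
\]
and $G'=G1_{(O\times O^c)\cup(O^c\times O)}$ satisfies $\|G'\|_{S^q}^q\lesssim M^\gamma$.
\end{lem}

\begin{proof}
Let $\ud m=|G|^2\ud\mu\ud\nu$ and $m_1(E)=m(E\times\R^n)$. Let $O(a,r)$ denote the closed ball, and put $h(r)=\sup_am_1(O(a,r))$.

Shrinking a dyadic cube to a point shows that every atom of $m_1$ has mass at most $1$, since $G$ is zero on the diagonal. It follows that $\lim_{r\to0}h(r)\le1$. Otherwise there would be balls with radii tending to zero and masses at least some $c>1$. Their centers are bounded because $m_1$ is finite, and a limit point would be an atom of mass at least $c$.

Also $h(r)\to M$ as $r\to\infty$. Hence there is $r>0$ with $h(r/2)\le M/(2\kappa)<h(r)$, and then a point $a$ with
\[
m_1(O(a,r))>\frac M{2\kappa},\qquad m_1(O(a,2r))\le\kappa h(r/2)\le\frac M2.
\]
The two $L^2$ estimates therefore hold for $O=O(a,t)$ and every $t\in[r,2r]$. We choose $t$ uniformly at random in this interval.

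The kernel $G'$ vanishes outside $W=\{\min(|x-a|,|y-a|)\le2r\}$. Put
\[
W_0=W\cap\{|x-y|\ge r\},\qquad W_j=W\cap\{2^{-j}r\le|x-y|<2^{1-j}r\},\quad j\ge1,
\]
and $G_j=G'1_{W_j}$. By \eqref{eq:pack},
\[
m(W_j)\lesssim\min(2^{jn},M)\le2^{j/2}M^\gamma.
\]
The probability that $O$ contains exactly one of $x,y$ is at most $\min(1,|x-y|/r)$. Thus
\begin{equation}\label{eq:mean}
\mathbb E\|G_j\|_2^2\le2^{1-j}m(W_j)\lesssim2^{-j/2}M^\gamma.
\end{equation}

Moreover, $\|G_j\|_{\rm op}\lesssim1$ for all $t$ and $j$. For $j=0$ this follows from $m(W_0)\lesssim1$. For $j\ge1$, tile $\R^n$ by cubes of side $2^{-j}r$. Any two tiles $Q,Q'$ satisfy $\|G_j1_{Q\times Q'}\|_2\lesssim1$ by \eqref{eq:pack}, and this piece is zero unless $Q'\subset5Q$. So $I_{G_j}$ is a sum of at most $5^n$ orthogonal direct sums of uniformly bounded operators.

Consequently $\|G_j\|_{S^q}^q\le\|G_j\|_{\rm op}^{q-2}\|G_j\|_2^2\lesssim\|G_j\|_2^2$. By Jensen's inequality and \eqref{eq:mean},
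\[
\mathbb E\sum_{j\ge0}\|G_j\|_2^{2/q}\lesssim\sum_{j\ge0}2^{-j/(2q)}M^{\gamma/q}\lesssim M^{\gamma/q}.
\]
For some $t$ we thus have $\|G'\|_{S^q}\le\sum_j\|G_j\|_{S^q}\lesssim M^{\gamma/q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $M(E)=\|G1_{E\times E}\|_2^2$. We build a binary tree of sets with root $\R^n$. If $M(E)\le2\kappa$, then $E$ is a leaf. Otherwise we apply Lemma \ref{lem:cut} to $G1_{E\times E}$. This gives a ball $O$ and a kernel $G'_E$ supported in $E\times E$, and the children of $E$ are $E\cap O$ and $E\setminus O$. Each child $E_1$ has $M(E_1)\le\tau M(E)$, so the tree is finite, and
\[
G=\sum_{E\text{ leaf}}G1_{E\times E}+\sum_{j\ge0}\sum_{E\in\mathcal E_j}G'_E.
\]
Here $\mathcal E_j$ consists of the non-leaves with $\tau^{-j}\le M(E)<\tau^{-j-1}$.

No member of $\mathcal E_j$ descends from another, so these sets are pairwise disjoint. The corresponding operators form an orthogonal direct sum, whence
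\[
\Big\|\sum_{E\in\mathcal E_j}G'_E\Big\|_{S^q}^q\lesssim\sum_{E\in\mathcal E_j}M(E)^\gamma\le\tau^{j(1-\gamma)}\sum_{E\in\mathcal E_j}M(E)\le\tau^{j(1-\gamma)}\|G\|_2^2.
\]
The leaves are disjoint as well, so
\[
\Big\|\sum_{E\text{ leaf}}G1_{E\times E}\Big\|_{S^q}^q\le\sum_{E\text{ leaf}}M(E)^{q/2}\le(2\kappa)^{q/2-1}\|G\|_2^2.
\]
Take $q$-th roots and sum the geometric series in $j$.
\end{proof}

We return to the decomposition of Section \ref{sec:greedy}. By \eqref{eq:Dk}, Proposition \ref{prop:key} applies to $2^{k-1}F1_{D_k}$. It gives
\begin{equation}\label{eq:Fk}
\|F1_{D_k}\|_{S^q}\lesssim2^{-k}n_k^{1/q},\qquad2\le q<\infty.
\end{equation}
These pieces will be added by the usual Marcinkiewicz argument.

\begin{lem}\label{lem:sum}
Let $a>1$ and $2<p<\infty$. Suppose that finitely many operators $L_k$ satisfy $\|L_k\|_{S^q}\le a^{-k}n_k^{1/q}$ for $q=2$ and $q=2p$. Then
\[
\Big\|\sum_kL_k\Big\|_{S^p}^p\le C_{a,p}\sum_kn_ka^{-kp},
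\]
with both sums over the same indices.
\end{lem}

\begin{proof}
Put $c_i=n_ia^{-ip}$, and let $c_i=0$ and $L_i=0$ for the absent indices. Let $N(t)$ be the number of singular values of $\sum_iL_i$ greater than $t$. The inequalities of Ky Fan and Chebyshev give
\[
N(2a^{-k})\le\Big(a^k\sum_{i\le k}\|L_i\|_{S^2}\Big)^2+\Big(a^k\sum_{i>k}\|L_i\|_{S^{2p}}\Big)^{2p}.
\]
Hence
\[
a^{-kp}N(2a^{-k})\le\Big(\sum_{i\le k}a^{-(k-i)(p/2-1)}c_i^{1/2}\Big)^2+\Big(\sum_{i>k}a^{-(i-k)/2}c_i^{1/(2p)}\Big)^{2p}.
\]
Sum over $k\in\mathbb Z$. The left side becomes comparable to $\|\sum_iL_i\|_{S^p}^p$, and the right side is $\lesssim\sum_ic_i$ by Young's inequality.
\end{proof}

\section{Proof of Theorems \ref{thm:hankel} and \ref{thm:main}}\label{sec:main}
We prove Theorem \ref{thm:main} in two cases and then deduce Theorem \ref{thm:hankel}. In each case one inequality comes from Lemma \ref{lem:block} and the other from \eqref{eq:Fk}.

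\subsection{The case $2\le p<\infty$}
For (ii), let $R_j=E_j\times E_j'$ be finitely many disjoint bounded blocks. By Lemma \ref{lem:block}(a) there are unit vectors $\phi_j\in L^2(E_j',\nu)$ and $\psi_j\in L^2(E_j,\mu)$ with
\[
\|F\|_{R_j}\lesssim|\langle L\phi_j,\psi_j\rangle|.
\]
The functions $\psi_j(x)\overline{\phi_j(y)}$ are orthonormal in $L^2(\mu\times\nu)$, because the blocks are disjoint. So the map $Y\mapsto(\langle Y\phi_j,\psi_j\rangle)_j$ is a contraction from $S^2$ to $\ell^2$. It is also a contraction from the compact operators to $\ell^\infty$. By interpolation,
\[
\sum_j\|F\|_{R_j}^p\lesssim\|L\|_{S^p}^p.
\]
Monotone convergence extends this to countable families of arbitrary disjoint blocks, which proves (ii).

For (i), suppose first that $F$ is any kernel in $L^2(\mu\times\nu)$. Then $F=\sum_kF1_{D_k}$ in $L^2$, and hence in $S^p$. For $p>2$, \eqref{eq:Fk} and Lemma \ref{lem:sum} with $a=2$ give $\|F\|_{S^p}\lesssim\Gamma_p$. For $p=2$ the same follows from \eqref{eq:Dk}. By Lemma \ref{lem:greedy},
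\begin{equation}\label{eq:upper}
\|F\|_{S^p}\lesssim\Gamma_p\lesssim\B_p(F).
\end{equation}

In general, let $F_N$ be the restriction of $F$ to $\{|x|,|y|\le N,\ |x-y|\ge1/N\}$. Applying \eqref{eq:upper} to $|F_N|$ and letting $N\to\infty$, we obtain
\[
\iint|F(x,y)\phi(y)\psi(x)|\ud\mu(x)\ud\nu(y)\lesssim\B_p(F)\|\phi\|_2\|\psi\|_2.
\]
This gives absolute convergence. By dominated convergence it also gives $I_{F_N}\to I_F$ weakly. Now \eqref{eq:upper} for $F_N$ and lower semicontinuity prove (i).

\subsection{The case $1<p<2$}\label{sec:small}
For (i), let $(R_j)$ be disjoint blocks outside whose union $F=0$ almost everywhere, with $\sum_j\|F\|_{R_j}^p<\infty$. Then $F\in L^2(\mu\times\nu)$, which gives absolute convergence. Discard the blocks with $\|F\|_{R_j}=0$ and consider the map
\[
(c_j)\mapsto\sum_jc_j\frac{F1_{R_j}}{\|F\|_{R_j}}.
\]
It is an isometry from $\ell^2$ to $S^2$, and it is bounded from $\ell^1$ to $S^1$ by Lemma \ref{lem:block}(b). Hence it is bounded from $\ell^p$ to $S^p$. Taking $c_j=\|F\|_{R_j}$ proves (i).

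For (ii), note that $L$ is a Hilbert--Schmidt operator. Its Hilbert--Schmidt kernel agrees with $F$ almost everywhere off the diagonal. So $F\in L^2(\mu\times\nu)$, and Section \ref{sec:greedy} applies. Fix $k_0$ and define the finite sums
\[
G=\sum_{k\le k_0}2^{k(2-p)}F1_{D_k},\qquad\Theta=\sum_{k\le k_0}n_k2^{-kp}.
\]
By \eqref{eq:Fk}, the $k$-th term of $G$ has $S^q$ norm $\lesssim2^{-k(p-1)}n_k^{1/q}$. Lemma \ref{lem:sum}, with $a=2^{p-1}$ and the exponent $p'=p/(p-1)$, yields $\|G\|_{S^{p'}}^{p'}\lesssim\Theta$. Since $G$ is zero on the diagonal, \eqref{eq:Dk} gives
\[
\Theta\le\iint F\,\overline G\ud\mu\ud\nu=\operatorname{tr}(LI_G^*)\lesssim\|L\|_{S^p}\Theta^{1/p'}.
\]
Letting $k_0\to\infty$, we get $\Gamma_p\lesssim\|L\|_{S^p}$. Lemma \ref{lem:greedy} now gives (ii), and Theorem \ref{thm:main} is proved.

\subsection{Products of Hankel operators}
Let $f,g\in L^\infty(\T)$, $u=Pf$ and $v=P_-g$. We compute on $\bigcap_{r<\infty}L^r(\T)$, which is preserved by $P$ and by multiplication by $u$ and $v$. Since $P_-uP=0$ and $PvP_-=0$, we have $[v,P]=P_-vP$, and
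\begin{align*}
[u,[v,P]]&=(PuP_-vP+P_-uvP)-(P_-vuP+P_-vPuP_-)\\
&=PfP_-gP-P_-gPfP_-.
\end{align*}
The antiunitary involution $\mathcal J\phi=\bar z\bar\phi$ satisfies $\mathcal JP\mathcal J=P_-$ and $\mathcal J\bar f\mathcal J=f$. Let $Y=\sum_iPf_iP_-g_iP$, which is $\sum_iH_{\bar f_i}^*H_{g_i}$ extended by zero to $L^2(\T)$. Then
\[
L:=\sum_i[u_i,[v_i,P]]=Y-\mathcal JY^*\mathcal J.
\]
The two terms act on $H^2$ and on its orthogonal complement, respectively, and they have the same singular values. Thus $L$ is bounded and $\|L\|_{S^p}=2^{1/p}\|Y\|_{S^p}$.

The Plemelj formula states that, almost everywhere,
\[
P\phi(z)=\frac12\phi(z)+\text{p.v.}\int_\T\frac{\zeta\,\phi(\zeta)}{\zeta-z}\ud\nu(\zeta).
\]
For bounded $\phi$ it gives
\[
L\phi(z)=-\,\text{p.v.}\int_\T\zeta F(z,\zeta)\phi(\zeta)\ud\nu(\zeta).
\]
By density, $L$ has kernel $-\zeta F(z,\zeta)$. This kernel has modulus $|F|$ and is of the form \eqref{eq:F}, with $d=4l$ and the smooth elliptic kernel $K=1/(z-\zeta)$ on $\R^2$. Theorem \ref{thm:main}(ii) gives $\B_p(F)\lesssim\|L\|_{S^p}$.

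Conversely, if $\B_p(F)<\infty$, then by Theorem \ref{thm:main}(i) the last integral converges absolutely. Hence $L=I_{-\zeta F}$ and $\|L\|_{S^p}\lesssim\B_p(F)$. This proves Theorem \ref{thm:hankel}. The commutators mentioned after Theorem \ref{thm:main} are also given by principal values, and are identified with $I_F$ in the same way.

\begin{rem}
When $F\in L^2(\mu\times\nu)$ in Theorem \ref{thm:main}, the proof shows that
\[
\|I_F\|_{S^p}^p\sim\sum_kn_k2^{-kp}.
\]
So no optimization over families of blocks is needed. One run of the greedy algorithm computes $\B_p(F)$, up to constants, for all admissible $p$ at once.
\end{rem}

\begin{rem}\label{rem:sharp}
In the setting of Theorem \ref{thm:hankel}, every block satisfies $\iint_R|z-\zeta|^{-2}\ud\mu\ud\nu\lesssim1$. The Cauchy--Schwarz inequality then gives
\[
\iint\frac{|F(z,\zeta)|}{|z-\zeta|}\ud\mu\ud\nu\lesssim\B_1(F).
\]
Take $l=1$, $f=z$ and $g=\sum_{j\ge1}j^{-2}\bar z^{N_j}$ with $N_j=2^{2^j}$. Then $H_{\bar f}^*H_g$ has rank one, and $F=g(z)-g(\zeta)$. Looking at one Fourier coefficient, we see that
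\[
\|g(e^{it}\cdot)-g\|_{L^1}\ge j^{-2}|e^{iN_jt}-1|.
\]
So the double integral is $\gtrsim j^{-2}\log N_j$ for every $j$, and $\B_1(F)=\infty$. Thus Theorems \ref{thm:hankel} and \ref{thm:main} are false at $p=1$.
\end{rem}

\section{Proof of Theorem \ref{thm:cauchy}}
For $p>1$, part (a) is contained in Theorem \ref{thm:main}. For $p\le1$, statement (i) follows from Lemma \ref{lem:block}(b) and subadditivity of $\|\cdot\|_{S^p}^p$. It remains to prove (ii) for $p\le1$, and then (b). In place of duality we use Cauchy's determinant.

\subsection{The case $0<p\le1$}
There are no common atoms, so the diagonal is $(\mu\times\nu)$-null. As in Section \ref{sec:small} we have $F\in L^2(\mu\times\nu)$, and now $L=I_F$. We use the notation of Section \ref{sec:greedy}. The goal is to show that, for an absolute constant $c>0$,
\begin{equation}\label{eq:log}
n_k\lesssim\sum_j\log\big(1+c\,4^ks_j(L)^2\big),\qquad k\in\mathbb Z.
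\end{equation}
This suffices. Indeed, $\sum_k2^{-kp}\log(1+c4^ks^2)\lesssim s^p$ for all $s\ge0$, so \eqref{eq:log} gives $\Gamma_p\lesssim\|L\|_{S^p}$, and Lemma \ref{lem:greedy} applies.

Expanding in exterior powers of $L$, we have for $t>0$
\begin{equation}\label{eq:Z}
Z(t):=\prod_j\big(1+ts_j(L)^2\big)=\sum_{N\ge0}\frac{t^N}{(N!)^2}\iint\Big|\det\Big(\frac1{x_i-y_j}\Big)_{i,j=1}^N\Big|^2\ud\mu^N\ud\nu^N.
\end{equation}
Cauchy's formula for the determinant can be written as
\begin{equation}\label{eq:cauchy}
\Big|\det\Big(\frac1{x_i-y_j}\Big)\Big|=\prod_i\frac1{|x_i-y_i|}\prod_{i<j}\Big|1-\frac{(x_i-y_i)(x_j-y_j)}{(x_i-y_j)(x_j-y_i)}\Big|.
\end{equation}
For a pair $e=(x,y)$ write $|e|=|x-y|$. Call $e=(x,y)$ and $e'=(x',y')$ \emph{close} if
\[
\min(|x-y'|,|x'-y|)\le2\min(|e|,|e'|).
\]
Define a symmetric function $w$ by $w(e,e')=1$ for close pairs, and otherwise by
\[
w(e,e')=\min\Big(1,\frac{2|e||e'|}{|x-y'||x'-y|}\Big).
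\]

Given $x_1,\dots,x_N$ and $y_1,\dots,y_N$, there is at most one permutation $\pi$ for which no two of the pairs $(x_i,y_{\pi(i)})$ are close. To see this, let $(i,j)$ minimize $|x_i-y_j|$. If $\pi(i)\ne j$, the pairs containing $x_i$ and $y_j$ are close. So $\pi(i)=j$, and we can remove these two points and continue by induction.

The integrand in \eqref{eq:Z} is invariant under permutations of the $y_j$. The integral is therefore at least $N!$ times its part where no two of the pairs $e_i=(x_i,y_i)$ are close. Using \eqref{eq:cauchy} and $|1-z|^2\ge1-2|z|$, we get
\begin{equation}\label{eq:gas}
Z(t)\ge\sum_{N\ge0}\frac{t^N}{N!}\int\prod_{i<j}\big(1-w(e_i,e_j)\big)\ud m(e_1)\cdots\ud m(e_N).
\end{equation}

Fix $k$ and put $\delta=4^{1-k}$. By \eqref{eq:Dk}, the estimate \eqref{eq:pack} applies to the restriction $m_k$ of $m$ to $D_k$. We claim that for every $e=(x,y)$ with $r=|e|>0$,
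\begin{equation}\label{eq:interaction}
\int_{|e'|\ge r}w(e,e')\ud m_k(e')\le C_0\delta,
\end{equation}
with an absolute constant $C_0$.

Let $\Delta=\min(|x'-y|,|y'-y|)$. The region $\Delta\le4r$ contributes $\lesssim\delta$ by \eqref{eq:pack}. If $\Delta>4r$, then $e'$ is not close to $e$, and $|x-y'|\ge\frac34|y-y'|$. Since also $\max(|x'-y|,|y'-y|)\ge\max(\Delta,|e'|/2)$, we have
\[
w(e,e')\lesssim\frac r\Delta\min\Big(1,\frac{|e'|}\Delta\Big).
\]
Consider the region $2^ir<\Delta\le2^{i+1}r$, where $i\ge2$. Its part with $|e'|\ge2^ir$ has $m_k$-measure $\lesssim\delta$ by \eqref{eq:pack}, and there $w\lesssim2^{-i}$.

On its part with $2^jr\le|e'|<2^{j+1}r$, where $0\le j<i$, we have $w\lesssim2^{j-2i}$ and $|y'-y|\le2^{i+2}r$. Because $y'$ lies on a fixed line or circle, its possible positions are covered by $\lesssim2^{i-j}$ discs of radius $2^jr$. By \eqref{eq:pack}, this part has measure $\lesssim2^{i-j}\delta$. Altogether the integral is $\lesssim\delta+\sum_i(i+1)2^{-i}\delta$, which proves \eqref{eq:interaction}.

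By symmetry, $\iint w\ud m_k\ud m_k\le2C_0\delta\,m(D_k)$. Take $t=1/(4C_0\delta)$. Chebyshev's inequality shows that
\[
D=\Big\{e\in D_k:t\int w(e,e')\ud m_k(e')\le1\Big\}
\]
satisfies $m(D)\ge m(D_k)/2$. Hence $\Lambda:=t\,m(D)\ge n_k/(32C_0)$ by \eqref{eq:Dk}. Put
\[
z_N=t^N\int_{D^N}\prod_{i<j}\big(1-w(e_i,e_j)\big)\ud m^N,\qquad z_0=1.
\]
We have $\prod_{i\le N}(1-w(e_i,e))\ge1-\sum_{i\le N}w(e_i,e)$. Integrating in the last variable therefore gives $z_{N+1}\ge(\Lambda-N)z_N$. Thus $z_1=\Lambda$, and $z_N/N!\ge\binom{\lfloor\Lambda\rfloor}N$ for $N\le\lfloor\Lambda\rfloor$. By \eqref{eq:gas},
\[
Z(t)\ge\max\big(1+\Lambda,2^{\lfloor\Lambda\rfloor}\big)\ge2^{\Lambda/2}.
\]
Taking logarithms gives \eqref{eq:log} with $c=1/(16C_0)$. This proves (a).

\subsection{Model spaces}
Clark's theorem (\cite{C}, see also \cite{CMR}) states that
\[
V\phi(z)=(1-\theta(z))\int_\T\frac{\phi(\zeta)}{1-\bar\zeta z}\ud\sigma(\zeta),\qquad|z|<1,
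\]
is a unitary operator from $L^2(\sigma)$ onto $K_\theta$. We have $1/(1-\bar\zeta z)=-\zeta/(z-\zeta)$, and $1-\theta$ has no zeros in the disc. So, up to unitary factors, the embedding is the Cauchy operator
\[
\phi\mapsto\int_\T\frac{\phi(\zeta)}{z-\zeta}\ud\sigma(\zeta),\qquad L^2(\sigma)\to L^2(|1-\theta|^2\mu).
\]
The two measures are carried by $\T$ and by the open disc, so they have no common atoms. Part (b) now follows from part (a).

\end{document}
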